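\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\let\labelindent\relax
\usepackage[shortlabels]{enumitem}

\newcommand{\lL}{\mathtt{l}}
\newcommand{\lR}{\mathtt{r}}
\newcommand{\SC}{\mathbb{S}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EN}{\mathbf{EN}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\pol}{\operatorname{pol}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\en}{{\sim}}
\newcommand{\step}[2]{\par\smallskip\noindent\fbox{%
\begin{minipage}{.95\columnwidth}\emph{#1}\\
\textbf{precondition:} #2\end{minipage}}\par\smallskip\noindent}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{An exact criterion for cut-restriction}
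\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciabattoni, Lang and Ramanayake gave sufficient conditions under which the
cuts of a standard sequent calculus can be restricted to analytic cuts. We
keep their two basic hypotheses, axiom expansion and principal case
reductions, and replace their substitution conditions by a weaker one: the
absence of a finite configuration of rules that we call a fork. We give a
cut-restriction algorithm under this condition, and we prove a converse. A
finitely presented calculus with conjunction, disjunction and truth constants
has the analytic cut property if and only if it is fork-free up to a change of
contexts that preserves analytic deducibility. The property is decidable for
these calculi, and becomes undecidable if axiom expansion is dropped. Its
version for deductions from assumptions is decidable with no requirement on
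the language. As an application we obtain the analytic cut property for
intuitionistic logic with empirical negation.
\end{abstract}

\section{Introduction}

Most uses of a sequent calculus depend on confining proofs to the subformulas
of their endsequent. Gentzen achieved this by eliminating cuts. As Smullyan
stressed~\cite{Smu68}, it is enough that every cut be \emph{analytic}, that is,
on a subformula of its conclusion. In the usual calculi for $\mathbf{S5}$ and
bi-intuitionistic logic, cuts cannot be eliminated but analytic ones
suffice~\cite{Tak92,LahAvr13,KowOno17}. Such calculi are said to have the
\emph{analytic cut property}.

Ciabattoni, Lang and Ramanayake~\cite{CLR23} turned these results into a
general theorem. They consider \emph{standard calculi}, whose logical rules
introduce one connective at a time and may restrict their contexts. They prove
that every \emph{class~2} calculus has the analytic cut property. Class~2
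requires consistency, axiom expansion and principal case reductions, and each
connective must be invertible or have one of several pairs of substitution
properties. Later work has treated further individual calculi, also outside
the standard format: tense logic syntactically~\cite{CLR25}, and logics of
distributed knowledge semantically~\cite{MLS26}.

The theorem of~\cite{CLR23} gives no information about a calculus outside
class~2. An exact and decidable criterion is known for canonical calculi,
which have no context restrictions~\cite{AvrLev01}. Sufficient criteria are
known for analyticity of pure calculi~\cite{LahZoh19} and for cut-elimination
with context restrictions~\cite{LelPat13}. Lahav and Avron~\cite{LahAvr13}
characterise analyticity semantically in great generality, but their condition
ranges over all partial models and is not a decision procedure. We know of no
earlier criterion for standard calculi that is both exact and decidable.

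This paper provides one. For standard calculi with axiom expansion and
principal case reductions, our contributions are as follows.
\begin{itemize}
\item We define \emph{forks} and give an algorithm that restricts cuts in
their absence. The result implies the main theorem of~\cite{CLR23}, and also
covers calculi outside class~2.
\item For finitely presented calculi with lattice connectives we prove a
converse, and show that the analytic cut property is decidable.
\item For finitely presented calculi in any language, we show that the analytic
cut property for deductions from assumptions is decidable.
\end{itemize}
Without axiom expansion no decidable criterion exists
(Theorem~\ref{thm:undec}). We do not settle whether the property for proofs
alone is decidable in languages lacking lattice connectives.

Sec.~\ref{sec:example} explains the idea on an example.
Secs.~\ref{sec:standard} and~\ref{sec:forks} introduce the calculi and the
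criterion. The main theorem is stated in Sec.~\ref{sec:main}, and its two
directions are proved in Secs.~\ref{sec:reduction} and~\ref{sec:converse}.
Sec.~\ref{sec:applications} contains applications, and
Sec.~\ref{sec:hypotheses} examines the hypotheses.

\section{A guided example}\label{sec:example}

In a rooted intuitionistic Kripke model, the \emph{empirical negation} $\en A$
is forced at a point iff $A$ is not forced at the root~\cite{De13,DeOmo14}. Let
$\EN$ have the classical rules for $\land,\lor,\bot$, the classical left rule
for $\to$, and
\[
\frac{\Gamma,A\seq B,\en\Delta}{\Gamma\seq A\to B,\en\Delta}\,({\to}\lR)
\]
\[
\frac{\en\Gamma\seq A,\Delta}{\en\Gamma,\en A\seq\Delta}\,(\en\lL)
\qquad
\frac{\Gamma,A\seq\Delta}{\Gamma\seq\en A,\Delta}\,(\en\lR).
\]
Consider a cut on $\en C$. The method of~\cite{CLR23} traces the cut formula
to the inferences that introduce it in one premise, and substitutes their
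contexts for it in the other. Here this fails in both directions. The context
of $(\en\lL)$ cannot replace $\en C$ on the right of $({\to}\lR)$, and the
context of $(\en\lR)$ cannot replace $\en C$ on the left of $(\en\lL)$.

Progress is still possible if we also use inferences in which $\en C$ is
\emph{not} principal. Call the formulas other than $\en C$ in the conclusion
of such an inference its side formulas.

First, suppose that both premises of the cut end in $(\en\lL)$. The side
formulas of either inference are allowed in the context of the other, so the
cut moves up.

Second, suppose that $(\en\lL)$ stands above $({\to}\lR)$. The side formulas of
$(\en\lL)$, moved to the opposite side of the sequent, are allowed in the
context of $({\to}\lR)$. So we can cut on them below $({\to}\lR)$, and in the
case where all of them keep their side we can skip $({\to}\lR)$. This is the
device of swapping sides from~\cite{Tak92,CLR23}, used at an arbitrary
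inference.

Roughly, a fork is a pair of branches, one above each premise of the cut, on
which neither move is ever available and along which the arguments of the cut
formula can change enough to prevent a principal reduction. We will see that
$\EN$ has no fork.

\section{Standard Calculi}\label{sec:standard}

We recall the setting of~\cite{CLR23}. An \emph{$\ell$-formula} is $\lL A$ or
$\lR A$, standing for $A$ in the antecedent or succedent. A \emph{sequent} is a
finite multiset of $\ell$-formulas. We use $s,t$ for labels and $a,b$ for
$\ell$-formulas. A bar swaps labels, also throughout a set. Inclusions ignore
multiplicities. $\Sub$ denotes the set of subformulas, and $F$ is
\emph{closed} if $\Sub(F)=F$. Formulas other than variables are
\emph{compound}.

\begin{definition}[standard calculus]
A standard calculus has the initial sequents $\lL x,\lR x$ for variables $x$,
weakening, contraction, and the \emph{cut} rule, which infers $\Gamma,\Delta$
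from $\Gamma,(\lR C)^p$ and $\Delta,(\lL C)^q$ for $p,q\ge1$.

For each connective $\circ$ and label $t$ it has a \emph{simple rule} $\RR$,
given by a set $K(\RR)$ of $\ell$-formulas, its \emph{context}, and a set of
\emph{tuples} $(a,\Lambda_1,\dots,\Lambda_M)$ of fixed length. Both sets are
closed under substitution. The \emph{principal formulas} $a$ range over all
$t{\circ}(A_1,\dots,A_n)$, and each $\Lambda_m$ consists of labelled proper
subformulas of $a$. The instances of $\RR$ are
\[
\frac{\Sigma,\Lambda_1\quad\cdots\quad\Sigma,\Lambda_M}{\Sigma,a}
\qquad(\Sigma\subseteq K(\RR)).
\]
We write $\RR_a$ for the rule that has $a$ as a principal formula.
\end{definition}

A standard calculus has \emph{axiom expansion} if every $\lL A,\lR A$ has a
cut-free proof. It has \emph{principal case reductions} if, for any tuples for
$\lL C$ and $\lR C$, structural rules derive the empty sequent from the
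$\Lambda_m$ of the two tuples. Except in Theorem~\ref{thm:undec},
\emph{calculus} means a standard calculus with these two properties. Note that
provability is then closed under substitution.

An $\ell$-formula is \emph{generic} if it is $tx$ or
$t{\circ}(x_1,\dots,x_n)$ with distinct variables. A context is \emph{flat} if
each member is an instance of a generic member, and a calculus is flat if its
contexts are. Put $\pol K=\{t\mid tx\in K\}$; so $t\in\pol K$ means that $K$
contains everything labelled $t$. A calculus is \emph{finitely presented} if
its language is finite and its contexts and tuples are the instances of
finitely many \emph{patterns}. It has \emph{lattice connectives} if it has
$\land,\lor$ with their classical, unrestricted rules, and there are
variable-free formulas $\top,\bot$ with $\lR\top$ and $\lL\bot$ provable.

\begin{definition}[analytic cut properties]
Let $\Omega$ be a finite set of sequents. A deduction from $\Omega$ is
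\emph{$\Omega$-analytic} if each cut formula is a subformula of $\Omega$ or of
the conclusion of that cut. A calculus has the \emph{strong analytic cut
property} if, for every $\Omega$, each sequent deducible from $\Omega$ has an
$\Omega$-analytic deduction. The \emph{analytic cut property} is the case
$\Omega=\emptyset$.
\end{definition}

An \emph{$F$-deduction} uses only formulas of $F$. A \emph{subformula proof} of
$\Gamma$ is a $\Sub(\Gamma)$-deduction without assumptions. Two calculi with
the same tuples are \emph{analytically equivalent} if, for every finite closed
$F$, the same sequents have $F$-deductions from the same assumptions in both.

\subsection*{Truth functions}

A \emph{distribution} of $F$ is a set consisting of exactly one of
$\lL A,\lR A$ for each $A\in F$. Read $\lL$ as true and $\lR$ as false. A
\emph{valuation} is a distribution of $\{x_1,\dots,x_n\}$. For distributions of
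the same set, write
\[ w\le_K u\quad\text{if}\quad w\cap K\subseteq u. \]
This is a preorder, and $w\le_Ku$ iff $u\le_{\overline K}w$.

We use the two basic hypotheses in the following forms.
\begin{enumerate}
\item[(P)] Given tuples for $\lL C$ and $\lR C$, every distribution of the
proper subformulas of $C$ includes some $\Lambda_m$ of one of them.
\end{enumerate}
Indeed, extend the distribution to all formulas. The sequents not included in
it contain the initial sequents and are closed under structural rules, and the
empty sequent is not among them.

Next let $C={\circ}(x_1,\dots,x_n)$. A \emph{Hintikka family} is a family of
sets $v\cup X$, with $v$ a valuation and $X\subseteq\{\lL C,\lR C\}$, with the
following property. For each member $h$ and each tuple with principal formula
$a\in h$, some member includes $h\cap K(\RR_a)$ and some $\Lambda_m$ of the
tuple. By induction on proofs, no member includes a sequent with a cut-free
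proof. Hence:
\begin{enumerate}
\item[(H)] No member of a Hintikka family contains both $\lL C$ and $\lR C$.
\end{enumerate}

For each valuation $v$ there is thus exactly one label $t$ such that $v$
includes some $\Lambda_m$ of every tuple for $tC$. There is at least one by
(P). If there were two, $\{v\cup\{\lL C,\lR C\}\}$ would contradict (H). We
call $f_\circ\colon v\mapsto t$ the \emph{truth function} of $\circ$. For
canonical calculi, this link between axiom expansion and determinism is due
to~\cite{ACZ09}.

We say that $t{\circ}(A_1,\dots,A_n)$ is \emph{correct} in a distribution $w$
if $f_\circ$ maps the labels of $A_1,\dots,A_n$ in $w$ to $t$. It is
\emph{pending} in $w$ if it belongs to $w$ but is not correct there.

\begin{fact}\label{fact:correct}
If $a$ is correct in a distribution $w$ of a closed set, then $w$ includes some
$\Lambda_m$ of every tuple for $a$.
\end{fact}
\begin{proof}
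As $\bar a$ is not correct, some tuple for $\bar a$ has no $\Lambda_m$ included
in $w$. Apply (P).
\end{proof}

\subsection*{Models}

The following semantics specialises that of~\cite{LahAvr13}. The
cut-restriction algorithm does not depend on it.

\begin{definition}[model]
A \emph{model} over a closed set $F$ is a set of distributions of $F$, called
\emph{worlds}, such that each compound $a$ in a world $w$ has a
\emph{witness}: a world $u$ with $w\le_{K(\RR_a)}u$ in which $a$ is correct.
The model is \emph{full} if $F$ contains all formulas. It \emph{omits} a
sequent if no world includes that sequent.
\end{definition}

Only pending formulas need a witness other than $w$. Formulas with
unrestricted rules are never pending. By induction, a variable-free formula has
the same, correct, label in all worlds.

\begin{lemma}\label{lem:complete}
Let $\Gamma$ and $\Omega$ use only formulas of a closed set $F$. Then $\Gamma$
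has an $F$-deduction from $\Omega$ iff every model over $F$ that omits all of
$\Omega$ omits $\Gamma$.
\end{lemma}
\begin{proof}
Soundness follows from Fact~\ref{fact:correct}. Conversely, take as worlds the
distributions of $F$ that include no sequent with an $F$-deduction from
$\Omega$. By cut and axiom expansion, every set of $\ell$-formulas over $F$
that includes no such sequent extends to a world. It remains to find witnesses.

Let $a\in w$ and $K=K(\RR_a)$. For every tuple for $a$, some
$(w\cap K)\cup\Lambda_m$ extends to a world, since otherwise $\RR_a$ would
derive a sequent included in $w$. Suppose that $a$, an instance of the generic
$tC$, is correct in no $u\ge_Kw$. For each such $u$ take the valuation given by
the arguments of $a$, add $\bar tC$, and add $tC$ if $a\in u$. These sets form
a Hintikka family, contradicting (H).
\end{proof}

Write $a\equiv b$ if $a$ and $b$ belong to the same worlds of every full model.
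This relation is a congruence. Indeed, let $\lL A_i\equiv\lL B_i$ for all $i$.
For each world take the valuation given by these arguments, add $\lL C$ if the
world contains $\lL{\circ}(\vec A)$, and add $\lR C$ if it contains
$\lR{\circ}(\vec B)$. This is a Hintikka family, so no world contains both. Now
use symmetry.

\section{Forks}\label{sec:forks}

Let $K^+(\RR)$ be $K(\RR)$ together with the principal formulas of $\RR$. Every
conclusion of $\RR$ is included in $K^+(\RR)$.

\begin{definition}[fork]\label{def:fork}
Let $C={\circ}(A_1,\dots,A_n)$ and $a\in\{\lL C,\lR C\}$. An \emph{$a$-path} of
length $k\ge0$ consists of simple rules $\RR_1,\dots,\RR_k$ and distributions
$v_0,\dots,v_k$ of $\{A_1,\dots,A_n\}$. Putting $Z_i=K^+(\RR_i)$ for $i\le k$
and $Z_{k+1}=K(\RR_a)$, we require:
\begin{enumerate}[(F1)]
\item $a\in K(\RR_i)$ and $v_{i-1}\le_{K(\RR_i)}v_i$ for $1\le i\le k$;
\item $\overline{Z_{i+1}}\not\subseteq K(\RR_i)$ for $1\le i\le k$;
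\item $a$ is not correct in $v_k$.
\end{enumerate}
The \emph{base} of the path is $Z_1$. A \emph{fork} for $C$ is an $\lL C$-path
and an $\lR C$-path with the same $v_0$ such that
\begin{enumerate}
\item[(F4)] if either path has a first rule, the context of that rule does not
include the base of the other path.
\end{enumerate}
A connective is \emph{fork-free} if no formula with that principal connective
has a fork. A calculus is fork-free if all its connectives are.
\end{definition}

By (F2), only rules with restricted contexts occur on paths. By (F3), the paths
of a fork cannot both have length~$0$. In a flat calculus it suffices to
consider generic $C$. If the language is finite, finding a fork is then a
reachability problem on the finitely many pairs of a rule and a valuation.

To compare with~\cite{CLR23}, call $\circ$ \emph{invertible} if the following
holds for every tuple $(a,\Lambda_1,\dots,\Lambda_M)$ of its two rules. If
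$\Gamma,a$ has a proof with only analytic cuts, then each $\Gamma,\Lambda_m$
has a proof whose non-analytic cuts are on proper subformulas of $a$.

\begin{fact}\label{fact:class2}
Every class~2 connective in the sense of~\cite{CLR23} is invertible or
fork-free.
\end{fact}
\begin{proof}
Apart from invertibility, each alternative in the definition of class~2 implies
``weakly leftable and inverse rightable'' or its mirror image. These say that
for one of the labels $t$, all $a=t{\circ}(\vec A)$ and all $\RR$,
\begin{align*}
\bar a\in K(\RR)&\ \text{ implies }\ K(\RR_a)\subseteq K(\RR),\\
a\in K(\RR)&\ \text{ implies }\ \overline{K(\RR_a)}\subseteq K(\RR).
\end{align*}
By the second line and (F2), an $a$-path has length $0$ and so base $K(\RR_a)$.
By the first line and (F4), the other path of a fork would have length $0$ too.
\end{proof}

\section{Cut-restriction}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
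Let $\SC$ be a standard calculus with axiom expansion and principal case
reductions.
\begin{enumerate}[(1)]
\item If every connective is fork-free or invertible, $\SC$ has the analytic
cut property. If $\SC$ is fork-free, it has the strong analytic cut property.
\item If $\SC$ is finitely presented and has lattice connectives, the following
are equivalent, and are decidable from the presentation:
\begin{enumerate}[(i)]
\item $\SC$ has the analytic cut property;
\item $\SC$ has the strong analytic cut property;
\item $\SC$ is analytically equivalent to a flat, fork-free calculus.
\end{enumerate}
\item For finitely presented $\SC$ in any language, the strong analytic cut
property is decidable.
\end{enumerate}
\end{theorem}

By Fact~\ref{fact:class2}, part~(1) implies the main theorem of~\cite{CLR23},
without assuming consistency. Parts (2) and (3) are proved in
Secs.~\ref{sec:converse} and~\ref{sec:hypotheses}. Part~(1) rests on the next
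lemma.

\begin{lemma}[Reduction Lemma]\label{lem:reduction}
Let $C\notin\Sub(\Gamma,\Delta,\Omega)$ be a variable or a formula without a
fork, and let $F=\Sub(\Gamma,\Delta,\Omega,C)\setminus\{C\}$. From
$\Omega$-analytic deductions $\gamma$ of $\Gamma,(\lR C)^p$ and $\delta$ of
$\Delta,(\lL C)^q$ one can construct an $F$-deduction of $\Gamma,\Delta$ from
$\Omega$.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:main}(1)]
Let $G\supseteq\Sub(\Omega)$ be finite and closed. We make every $G$-deduction
from $\Omega$ into an $\Omega$-analytic one, by induction on $|G|$ and then on
height. First transform the immediate subdeductions. We are done unless the
last inference is a cut on some $C\notin\Sub(\Gamma,\Delta,\Omega)$. The set
$F$ of the lemma is then closed and smaller than $G$, so it suffices to find an
$F$-deduction of $\Gamma,\Delta$.

If $C$ is a variable or has no fork, the lemma supplies one. Otherwise
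$\Omega=\emptyset$ and the connective of $C$ is invertible. Contract and invert
both premises, and combine the resulting $F$-deductions by cuts on the proper
subformulas of $C$, using (P).
\end{proof}

The same induction shows that the analytic cut property holds as soon as every
provable sequent has a subformula proof. The corresponding statement holds for
deductions.

\section{Proof of the Reduction Lemma}\label{sec:reduction}

The algorithm builds $F$-deductions from $\Omega$ for more and more
distributions of $F$, viewed as sequents. A distribution is \emph{solved} once
such a deduction has been built. A sequent over $F$ is \emph{covered} if all
distributions including it are solved.

A covered sequent has an $F$-deduction. If it contains some $\lL A,\lR A$, use
axiom expansion. Otherwise cut on all formulas of $F$ missing from it, as
in~\cite{Tak92}, to reach solved distributions.

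\subsection*{(A) The steps}

Each step solves an unsolved distribution $u$.

\step{reuse}{a sequent of $\gamma$ or $\delta$ is included in $u$.}
The subdeduction of that sequent is $\Omega$-analytic, and hence an
$F$-deduction. Append contraction and weakening.

\step{replay}{$\gamma$ or $\delta$ uses a tuple
$(b,\Lambda_1,\dots,\Lambda_M)$ with $b\in u$, and every
$(u\cap K(\RR_b)),\Lambda_m$ is covered.}
Apply $\RR_b$ to the deductions of these sequents. Append contraction and
weakening.

\subsection*{(B) Completeness of the steps}

After at most $2^{|F|}$ steps, neither applies. We suppose that $\Gamma,\Delta$
is not covered at this point, and construct a fork.

For $a\in\{\lL C,\lR C\}$ and unsolved $u$, let $h_a(u)$ be the least height of
a subdeduction of $\gamma$ or $\delta$ whose endsequent is included in
$u\cup\{a\}$, or $\infty$ if there is none. Both heights are finite for any
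unsolved $u\supseteq\Gamma,\Delta$. Choose $w_0$, among all unsolved
distributions, with $h_{\lL C}(w_0)+h_{\lR C}(w_0)$ least.

When $h_a(u)$ is finite, fix a subdeduction attaining it, and let
$\Theta_a(u)\subseteq u$ be its endsequent without $a$. For unsolved $u'$,
\begin{equation}\label{eq:height}
\Theta_a(u)\subseteq u'\quad\text{implies}\quad h_a(u')\le h_a(u).
\end{equation}
The endsequent contains $a$, because \emph{reuse} does not apply. It does not
contain $\bar a$. So it is neither an assumption nor an initial sequent. The
last inference is not structural, since one premise would again be included in
$u\cup\{a\}$. For a cut, this holds because the cut formula is in $F\cup\{C\}$.

The last inference is therefore by a simple rule $\RR$, with a tuple
$(b,\Lambda_1,\dots,\Lambda_M)$, and $\Theta_a(u)\subseteq K^+(\RR)$. There are
two cases.

\emph{Some unsolved $u'$ includes some $(u\cap K(\RR))\cup\Lambda_m$.} The
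$m$th premise is included in $u'\cup\{a\}$, so $h_a(u')<h_a(u)$. This premise
contains $a$, as \emph{reuse} does not apply to $u'$. Since $C$ is not a proper
subformula of any formula present, $a$ is a context formula. So $a\in K(\RR)$.

\emph{All these sequents are covered.} As \emph{replay} does not apply,
$b\notin u$. So $b=a$ and $\Theta_a(u)\subseteq K(\RR_a)$. Being unsolved, $u$
includes no $\Lambda_m$. By Fact~\ref{fact:correct}, $a$ is not correct in $u$.

Start at $w_0$ and follow the first case until the second occurs. It must
occur, because $h_a$ decreases; in particular $C$ is not a variable. We obtain
$w_0,\dots,w_k$ and $\RR_1,\dots,\RR_k$. Restricted to the arguments of $C$,
they satisfy (F1) and (F3). Moreover $\Theta_a(w_i)\subseteq Z_{i+1}$.

For (F2), note that $h_a(w_{i-1})>h_a(w_i)$. By~\eqref{eq:height}, some
$c\in\Theta_a(w_i)$ is not in $w_{i-1}$. Then $\bar c\in w_{i-1}\setminus w_i$,
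so $\bar c\in\overline{Z_{i+1}}\setminus K(\RR_i)$.

Do this for both choices of $a$. Suppose that the $a$-path has a first rule
whose context includes the base of the $\bar a$-path. Then
$\Theta_{\bar a}(w_0)\subseteq w_1$. So $h_{\bar a}(w_1)\le h_{\bar a}(w_0)$ and
$h_a(w_1)<h_a(w_0)$, contrary to the choice of $w_0$. Hence (F4) holds and $C$
has a fork. This contradiction proves the Reduction Lemma.

\section{Proof of the Converse}\label{sec:converse}

In this section $\SC$ is finitely presented and has lattice connectives. We
define a flat calculus $\SC^*$ and show that, if $\SC$ has the analytic cut
property, then $\SC^*$ is fork-free and analytically equivalent to $\SC$.

Put $\land_\lL=\lor_\lR=\land$, $\land_\lR=\lor_\lL=\lor$, $1_\lL=\top$ and
$1_\lR=\bot$. Then $\land_s$, $\lor_s$ and $1_s$ act as ``and'', ``or'' and
``true'' for the property of having label $s$.

\subsection*{(A) Switches and tests}

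A \emph{switch} of $\RR$ is a pair $(v,v')$ of valuations differing in one
variable $x_i$, such that the generic principal formula of $\RR$ is correct in
$v'$ but not in $v$. Its \emph{sign} $s$ is the label of $x_i$ in $v'$. It is
\emph{active} if $\bar s\notin\pol K(\RR)$, that is, if $v\le_{K(\RR)}v'$. A
rule with an active switch is \emph{modal}.

If $a$ is pending in a world, then $\RR_a$ is modal: pass to the valuation of a
witness one variable at a time.

Given a switch, let $P[A]$ be the principal formula with $A$ for $x_i$ and
$1_t$ for each other variable of label $t$. Put $Q[A]=\overline{P[A]}$. So
$P[A]$ is correct exactly where $sA$ holds.

\begin{lemma}\label{lem:switch}
For an active switch of $\RR$ and worlds $w\le_{K(\RR)}u$ of any model,
$Q[A]\in w$ implies $\bar sA\in u$.
\end{lemma}
\begin{proof}
Let $p$ be the generic principal formula and $h=v\cup\{p,\bar p\}$. If
$\bar p\notin K(\RR)$, then $\{h,\,v'\cup\{p\}\}$ is a Hintikka family. If
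$s\notin\pol K(\RR_{\bar p})$, then $\{h,\,v'\cup\{p,\bar p\}\}$ is one. Both
contradict (H). Hence $Q[A]\in u$. Its witness contains $\bar sA$, and would
contain $sA$ if $u$ did.
\end{proof}

Fix an active switch of $\RR$. For a finite set $\Sigma$ whose members labelled
$s$ are $sB_1,\dots,sB_k$, put
\begin{align*}
x[\Sigma]&=x\land_sB_1\land_s\dots\land_sB_k,\\
G(x,\Sigma)&=\{Q[x\land_sB]\mid\bar sB\in\Sigma\}.
\end{align*}
The members of $G(x,\Sigma)$ are \emph{guards}. By Lemma~\ref{lem:switch},
\begin{equation}\label{eq:guard}
G(x,\Sigma)\subseteq w\le_{K(\RR)}u\ \text{ and }\ s\,x[\Sigma]\in u
\ \text{ imply }\ \Sigma\subseteq u.
\end{equation}
With fresh variables $x_i$ and
$E=x_1[\Sigma_1]\lor_s\dots\lor_sx_n[\Sigma_n]$, put
\[
\Diamond(\Sigma_1,\dots,\Sigma_n)=\{P[E]\}\cup\textstyle\bigcup_iG(x_i,\Sigma_i).
\]
If a world includes this set, each witness of $P[E]$ includes some $\Sigma_i$.
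The \emph{test} of $\Theta=\{b_1,\dots,b_n\}$ is the sequent
\[ T(\Theta)=\Theta\cup\Diamond(\bar b_1,\dots,\bar b_n), \]
where we omit the braces of singletons. In particular,
\begin{align*}
T(\bar sB)&=\{\bar sB,\ P[x\land_sB]\},\\
T(sB)&=\{sB,\ P[x],\ Q[x\land_sB]\}.
\end{align*}
Call $b$ \emph{$\RR$-stable} if $T(b)$ is provable for every active switch of
$\RR$.

\begin{lemma}\label{lem:stable}
\leavevmode
\begin{enumerate}[(a)]
\item If $\RR$ has an active switch of sign $s$ and $\bar sB$ is $\RR$-stable,
then $\bar sB\equiv Q[B]$.
\item In a full model, let $a\in w$ and let $\Theta\subseteq w$ be a finite set
of $\RR_a$-stable formulas. Then $a$ has a witness including $\Theta$. Hence a
rule remains derivable when its stable formulas are allowed as context.
\item The $\RR$-stable formulas include $K(\RR)$ and all formulas that hold
everywhere or nowhere. They are closed under substitution and $\equiv$. Every
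test of a set of them is provable.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Substituting $1_s$ for $x$ in the test shows that $\bar sB$ implies $Q[B]$.
The converse is Lemma~\ref{lem:switch}.

(b) If $\RR=\RR_a$ is not modal, $w$ is a witness. Otherwise fix an active
switch, of sign $s$. By (a) and Lemma~\ref{lem:switch}, the members of $\Theta$
labelled $\bar s$ persist along $\le_{K(\RR)}$. So do the others if
$s\in\pol K(\RR)$ or if $\RR$ has an active switch of sign $\bar s$.

In the remaining case $\RR$ has no switch of sign $\bar s$. By monotonicity,
$a$ is then correct exactly where $sE$ holds, for some $E$ built from its
arguments by $\land,\lor$. As $a$ has a witness, Lemma~\ref{lem:switch} gives
$P[E]\in w$. Let $sB_1,\dots,sB_k$ be the members of $\Theta$ labelled $s$.
Instances of their tests give $P[E\land_sB_1\land_s\dots\land_sB_k]\in w$. A
witness of this formula is as required. Derivability follows by
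Lemma~\ref{lem:complete}.

(c) Closure under substitution follows from that of provability. In each other
case, a world including the test would have a witness containing both $b$ and
$\bar b$ for some tested $b$. For $\equiv$ and for sets, this uses (b).
\end{proof}

\subsection*{(B) Saturation}

The \emph{saturation} $\SC^*$ has the tuples of $\SC$. Its context $K^*(\RR)$
consists of the instances of the generic $\RR$-stable formulas. By
Lemma~\ref{lem:stable}, its rules are derivable in $\SC$. A cut-free
$\SC$-proof of $\lL C,\lR C$ for generic $C$ contains only generic formulas,
and so is an $\SC^*$-proof. By substitution and induction, $\SC^*$ has axiom
expansion. Thus it is a flat calculus with the same truth functions. Stability
and $\equiv$ refer to $\SC$ unless we say otherwise.

Let $\rho$ be the number of simple rules. Let $\mathcal T$ consist, for each
active switch, of the sequent $\bar sy,P[y]$ and the tests of all nonempty sets
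of at most $3\rho$ generic formulas with disjoint variables. Up to renaming,
$\mathcal T$ is finite. We will show that the analytic cut property is
equivalent to the conjunction of three conditions:
\begin{enumerate}[(N1)]
\item for each $\RR$, the patterns of $K(\RR)$ are $\RR$-stable in $\SC^*$;
\item $\SC^*$ is fork-free;
\item in $\SC$, every provable member of $\mathcal T$ has a subformula proof.
\end{enumerate}

Under (N1), the rules of $\SC$ are derivable in $\SC^*$, by
Lemma~\ref{lem:stable} applied to $\SC^*$.

Under (N3), \emph{$\SC$ and $\SC^*$ have the same active switches}. Indeed,
take a switch active in $\SC$. If $\bar sy$ were stable, $\bar sy,P[y]$ would
be provable. But it has no subformula proof: take two worlds containing $P[y]$
and differing on $y$.

\begin{lemma}[Flattening]\label{lem:flat}
If $\SC$ has the analytic cut property, every sequent provable in $\SC$ has a
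subformula proof in $\SC^*$. Consequently (N1) holds.
\end{lemma}
\begin{proof}
Let $d$ bound the heights of the context patterns. Put $x^\sharp=x$ and
${\circ}(A_1,\dots,A_n)^\sharp={\circ}(D_1,\dots,D_n)$, where
\[ D_i=(\cdots(A_i^\sharp\land\top)\cdots)\land\top. \]
We use more than $d$ copies of $\top$ in each $D_i$, choosing their numbers so
that the heights of the $D_i$ differ pairwise by more than $d$. By congruence,
$\lL A^\sharp\equiv\lL A$. Each subformula $D$ of $A^\sharp$ that contains a
variable is $B^\sharp$ followed by zero or more conjuncts $\top$, for a unique
$B\in\Sub(A)$. We claim that
\[ tD\in K(\RR)\quad\text{implies}\quad tB\in K^*(\RR). \]

If $B$ is a variable, use $tD\equiv tB$. Let $B={\circ}(B_1,\dots,B_n)$, and
obtain $D_0$ from $D$ by replacing the $n$ padded occurrences $B_i^\sharp$ by
distinct variables $y_i$. These occurrences lie deeper than $d$. The subformula
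occurrences of $D$ at depth at most $d$ that are outside the added copies of
$\top$ have pairwise different heights, all exceeding that of $\top$. So a
pattern matching $tD$ also matches $tD_0$, even if it repeats a variable. Hence
$tD_0$ is stable, and so is the equivalent $t{\circ}(\vec y)$. This proves the
claim.

Now let $\Gamma$ be included in a world of an $\SC^*$-model over
$\Sub(\Gamma)$. In each world give $D$ the label of $B$, and give variable-free
formulas their constant labels. By the claim, a witness for $B$ serves for
$B^\sharp$ in $\SC$. We obtain an $\SC$-model over $\Sub(\Gamma^\sharp)$ that
does not omit $\Gamma^\sharp$. By the analytic cut property $\Gamma^\sharp$ is
unprovable in $\SC$, and then so is $\Gamma$.

For (N1), note that a switch active in $\SC^*$ is active in $\SC$, where the
tests of members of $K(\RR)$ are provable.
\end{proof}

\subsection*{(C) From a fork to a counterexample}

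\begin{lemma}[Fork Lemma]\label{lem:fork}
Assume (N3). If $\SC^*$ has a fork, then some sequent provable in $\SC^*$ has
no subformula proof in $\SC^*$.
\end{lemma}
\begin{proof}
Models and provability refer to $\SC^*$, and we write $K(\RR)$ for $K^*(\RR)$.
Take a fork for a generic formula with connective $\circ$. We build the sequent
and its countermodel together, in steps \textbf{(a)}--\textbf{(f)}.

\textbf{(a) The line.} Join the two paths at their common start, the
\emph{root}, to form a line of positions. If the rule $\RR$ leads from position
$i$ to position $j$, put
\[ K_{ij}=K(\RR),\qquad K_{ji}=\overline{K(\RR)}. \]
For the $i$th position of a path, let $i^-$ be the previous one. For the root,
let $i^-$ be its neighbour on the other path, if there is one. Conditions (F2)
and (F4) together say that
\begin{equation}\label{eq:back}
Z_{i+1}\not\subseteq K_{ii^-}\quad\text{whenever $i^-$ exists.}
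\end{equation}
Every rule on the line has a restricted context, and so is modal. Fix an active
switch for each.

Each set $K=K_{ij}$ is flat and has two properties.
\begin{enumerate}[(K1)]
\item A generic formula belongs to $K$ if it is equivalent to a member of $K$
or its truth function is constant.
\item Let $\RR$ have an active switch of sign $s$. If $\bar s\in\pol K$ and some
$P[A]$ is in $K$, then $\overline{K(\RR)}\subseteq K$.
\end{enumerate}
The first is Lemma~\ref{lem:stable}(c). For the second, let $b\in K(\RR)$ be
generic. If $b$ has label $s$, then $\bar b\in K$ at once. If $b=\bar sB$, then
$\bar b\equiv P[B]$ by Lemma~\ref{lem:stable}(a), and $P[B]\in K$ by flatness.

We will label formulas at each position \emph{monotonically}, meaning that
$i\le_{K_{ij}}j$ for neighbours $i,j$. This condition is symmetric in $i$ and
$j$. We specify the labels of variables and declare certain formulas $P[E]$
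pending at certain positions. All other labels are the correct ones.

\textbf{(b) Propagation.} Let $P[E]$ belong to an active switch of $\RR$ of
sign $s$. Suppose that it is pending at some position, has a witness there, and
that we are free to label $E$ on one side of that position. Move outwards on
that side. On passing from $j$ to $j'$:
\begin{itemize}
\item if $\bar s\notin\pol K_{jj'}$, \emph{fire}: take $sE$, and so $P[E]$, from
$j'$ on;
\item otherwise, if $P[E]\notin K_{jj'}$, \emph{drop}: take $\bar sE$ and $Q[E]$
from $j'$ on;
\item otherwise keep $P[E]$ pending at $j'$ and continue.
\end{itemize}
This is monotone on $E$ and $P[E]$. In the last case (K2) gives
$K(\RR)\subseteq K_{j'j}$, so the witness at $j$ also serves at $j'$. A formula
$P[E]$ with label $\bar s$ is never dropped.

\textbf{(c) Separators.} Let $K(\RR)\not\subseteq K_{ij}$. We construct a
\emph{separator}: an $\ell$-formula $\beta$ in fresh variables that holds
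exactly on the side of the edge $ij$ containing $i$, and that persists along
$\le_{K(\RR)}$ in every full model.

Pick a generic $b\in K(\RR)\setminus K_{ij}$. If $b$ is a labelled variable,
take $\beta=b$. Do the same if there are valuations $v\le_{K_{ij}}v'$ with $b$
correct in $v$ but not in $v'$, using $v$ on the side of $i$ and $v'$ on the
other.

Suppose that neither applies. By (K1) the truth function of $b$ is not
constant. So $\pol K_{ij}=\{t\}$, where $b$ has label $\bar t$, and all
switches of $\RR_b$ have sign $t$. Thus $b$ is correct exactly where $tE$
holds, for a lattice term $E$. By (K1), $b\not\equiv tE$. So $b$ or $\bar b$ can
be pending, and one of $\RR_b,\RR_{\bar b}$ is modal; call it $\RR'$.

Fix an active switch of $\RR'$, of sign $s$. Let $(e,e')$ be $(i,j)$ if
$\RR'=\RR_b$ and $(j,i)$ otherwise. In both cases $\pol K_{ee'}=\{s\}$, and
$P[y]$ has label $\bar s$ and is not in $K_{ee'}$. By (K2) for $K_{e'e}$, we
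have $K(\RR')\subseteq K_{ee'}$.

Make $P[y_1]$ and $P[y_2]$ pending at $e$, and propagate them away from $e'$.
They are never dropped. On the side of $e'$ use two \emph{variants}: in variant
$c$, the variable $y_c$ has label $s$ and the other has label $\bar s$. Both
variants are monotone, and variant $c$ at $e'$ is a witness for $P[y_c]$ at
$e$. The conjunction of $P[y_1]$ and $P[y_2]$, formed with $\land_{\bar s}$,
holds exactly on the side of $e$. Let $\beta$ be this conjunction if
$\RR'=\RR_b$, and its inverse otherwise. As a conjunction or disjunction of
instances of $b$, it persists along $\le_{K(\RR)}$.

The worlds of our model will be the positions, each taken with every choice of
variants for the separators.

\textbf{(d) The two ends.} By (F3), $f_\circ$ has different values at the two
ends of the line, so it changes along some edge. Changing one variable at a
time along this edge gives a switch for a rule of $\circ$, of sign $s$ say. It
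also gives a monotone labelling of a fresh variable $y$ that changes only at
this edge. Let $m$ and $m'$ be the ends of the paths for the labels of $P[y]$
and $Q[y]$. Then $\bar sy$ holds at $m$, and $sy$ at $m'$.

The reverse of the switch is a switch of the other rule of $\circ$. So we may
assume that either the switch is active, or neither it nor its reverse is.

If neither is active, put $A=y$ and $\Sigma_m=\{\bar sy\}$. If the switch is
active, use~\eqref{eq:back} to take a separator $\beta$ for its rule that holds
only at $m$. Put $A=y[\bar\beta]$ and $\Sigma_m=\{\beta\}\cup G(y,\bar\beta)$. In
both cases put $\Sigma_{m'}=\{sA\}$. Then $\Sigma_m$ holds at $m$,
$\Sigma_{m'}$ holds at $m'$, and
\begin{equation}\label{eq:ends}
\Sigma_m,P[A]\quad\text{and}\quad\Sigma_{m'},Q[A]\quad\text{are provable.}
\end{equation}
In the first case, the label of $y$ would persist to a witness. In the second,
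use~\eqref{eq:guard} with the persistence of $\beta$ for the first sequent, and
Lemma~\ref{lem:switch} for the other.

\textbf{(e) The other positions.} Work towards the root along each path. Let
$\RR$ lead from $i$ to $j$, and suppose that $\Sigma_j$ holds from $j$ to the
end of the path. If $i^-$ exists and $K_{ii^-}$ contains the principal formulas
of $\RR$, then $K(\RR)\not\subseteq K_{ii^-}$ by~\eqref{eq:back}; let $\beta$ be
a separator. Otherwise let $\beta=\lL\top$. Using the switch of $\RR$, of sign
$s$, put
\[ \Sigma_i=\{\beta\}\cup\Diamond(\Sigma_j,\bar\beta). \]
It contains $P[E]$ with $E=x_1[\Sigma_j]\lor_sx_2[\bar\beta]$.

Give $x_1$ the label $s$ exactly from $j$ on. Make $P[E]$ pending at $i$; its
witness is $j$. If $\beta$ is a separator, propagate $P[E]$ through $i^-$,
giving $x_2$ the label $s$ exactly where it has fired. This gives $E$ the
required label, because $\bar\beta$ holds there. If $\beta=\lL\top$, give $x_2$
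the label $\bar s$ everywhere, and drop $P[E]$ from $i^-$ on if $i^-$ exists.
All guards hold everywhere, so $\Sigma_i$ holds from $i$ on.

\textbf{(f) Conclusion.} Let $\Gamma$ be the union of the two sets obtained for
the root. It holds at the root.

The labelling is monotone by construction on variables, on the generic formulas
used as separators and on the formulas declared pending. Guards and
variable-free formulas have constant labels. All other formulas are
conjunctions or disjunctions. If one of these lies in $K_{ij}$ with label $t$,
then $t\in\pol K_{ij}$ by flatness and (K1), since
$tx\equiv t(x\land x)\equiv t(x\lor x)$. So monotonicity extends to them by
induction. Every pending formula has been given a witness. By
Lemma~\ref{lem:complete}, $\Gamma$ has no subformula proof.

Suppose that a world of a full model includes $\Gamma$. It contains some
$a\in\{P[A],Q[A]\}$. Follow the path for the label of $a$. If a world includes
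$\Sigma_i\cup\{a\}$, a witness of $P[E]$ contains $\beta$, and therefore
includes $\Sigma_j$. By (F1) it also contains $a$. At the end of the path this
contradicts~\eqref{eq:ends}. So $\Gamma$ is provable.
\end{proof}

\subsection*{(D) Equivalence and decidability}

The last lemma says that the finitely many tests in $\mathcal T$ control
contexts of any size. It is proved in the appendix.

\begin{lemma}[Simulation]\label{lem:sim}
Under (N1)--(N3), every $\SC$-model over a finite closed set is an
$\SC^*$-model.
\end{lemma}

\begin{proof}[Proof of Thm.~\ref{thm:main}(2)]
Assume (i). Then (N3) is immediate, Lemma~\ref{lem:flat} gives (N1), and
Lemmas~\ref{lem:flat} and~\ref{lem:fork} give (N2).

Assume (N1)--(N3). An $F$-deduction in $\SC^*$ yields one in $\SC$ by
Lemmas~\ref{lem:sim} and~\ref{lem:complete}. An $F$-deduction in $\SC$ yields a
deduction in $\SC^*$ by (N1), and then an $F$-deduction by (N2) and part~(1). So
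(iii) holds. Next, (iii) implies (ii) by part~(1) and the remark after its
proof. Clearly (ii) implies (i).

For decidability, define $\SC'$ like $\SC^*$, but require the tests to have
subformula proofs. By Lemma~\ref{lem:complete}, $\SC'$ is computable and its
contexts contain the generic members of those of $\SC$. So it is a flat
calculus, and its rules are derivable in $\SC$. Under (N3) it equals $\SC^*$.
Perform three checks in turn.

First check that $\SC'$ is fork-free. If so, provability in $\SC'$ is decidable
by part~(1). Next check that the patterns of each $K(\RR)$ are $\RR$-stable in
$\SC'$. If so, $\SC$ and $\SC'$ prove the same sequents. This allows us finally
to check (N3). All three checks succeed iff (N1)--(N3) hold.
\end{proof}

In particular, a calculus that equals its saturation has the analytic cut
property iff it is fork-free.

\section{Applications of the Main Theorem}\label{sec:applications}

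By Fact~\ref{fact:class2}, all applications in~\cite{CLR23} are instances of
Theorem~\ref{thm:main}. We give one positive and one negative result beyond
them.

\begin{corollary}
$\EN$ has the strong analytic cut property, but is not class~2.
\end{corollary}
\begin{proof}
Axiom expansion and principal case reductions are immediate, and the truth
functions are the classical ones. The restricted rules are
$\mathbf I=({\to}\lR)$ and $\mathbf D=(\en\lL)$, and
\[ K^+(\mathbf D)=K(\mathbf D)=\overline{K(\mathbf I)}. \]

The formula $\lR\bot$ is always correct, so $\bot$ has no fork. For a
conjunction or disjunction $C$, an $\lL C$-path uses only $\mathbf I$ and an
$\lR C$-path only $\mathbf D$. These preserve correctness, so both labels would
be incorrect in $v_0$. The connective $\to$ satisfies the two implications in
the proof of Fact~\ref{fact:class2}, with $t=\lR$.

Consider a fork for $\en A$. By (F2), $\mathbf D$ never follows $\mathbf I$, and
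the $\lL\en A$-path does not end in $\mathbf I$. So this path uses only
$\mathbf D$ and has base $K(\mathbf D)$. It ends with $\lL A$, and hence starts
with $\lL A$. The other path must reach $\lR A$. So it uses $\mathbf D$, and
therefore starts with $\mathbf D$. This violates (F4).

We saw in Sec.~\ref{sec:example} that $\en$ fails the substitution properties.
It is not invertible either, since $\en x\seq\en x$ is provable and
$\en x,x\seq$ is not.
\end{proof}

The calculus $\EN$ does capture empirical negation. Its rules preserve truth at
all points of a rooted Kripke model. Conversely, let $w$ be a world of a finite
model. Order the worlds that agree with $w$ on $\en$-formulas by inclusion of
their $\lL$-parts, and pick a minimal one $w_0$ below $w$. No $\en$-formula is
pending in $w_0$. By induction on $A$, the worlds above $w_0$ form a Kripke
model forcing $A$ exactly where $\lL A$ holds. Cut-free labelled calculi for
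this logic were given by Niki~\cite{Nik20}.

Ono's calculus $\mathbf{G3}$~\cite{Ono77} appears in~\cite{CLR23} as an example
to which the conditions there do not apply. It is the multiple-conclusion
intuitionistic calculus, in which $({\to}\lR)$ has no right context, together
with the rules
\[
\frac{\Gamma,A\seq\Delta}{\Gamma,\Box A\seq\Delta}\,(T)\qquad
\frac{\Box\Gamma\seq A,\Box\Delta}{\Box\Gamma\seq\Box A,\Box\Delta}\,(5).
\]
It has a fork for $\Box x$: the $\lL$-path uses $({\to}\lR)$ and then $(5)$,
and the $\lR$-path has length $0$. This suggests the following counterexample.

\begin{example}
$\mathbf{G3}$ lacks the analytic cut property. The sequent
\[ \Box(\Box x\lor y)\seq\Box x,\ \Box z\to\Box(y\land z) \]
is provable by a cut on $\Box y$. Consider three distributions of its
subformulas. In $w_0$, exactly $y$, $\Box x\lor y$ and $\Box(\Box x\lor y)$ have
label $\lL$. In $w_1$, exactly $\Box(y\land z)$ and the implication have label
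$\lR$. In $w_2$, exactly these two, $y$ and $y\land z$ have label $\lR$. The
only pending formulas are the implication in $w_0$, with witness $w_1$, and
$\lR\Box(y\land z)$ in $w_1$, with witness $w_2$. So this is a model, and $w_0$
includes the sequent.
\end{example}

\section{The Role of the Hypotheses}\label{sec:hypotheses}

For deductions, the lattice connectives can be dispensed with.

\begin{proof}[Proof of Thm.~\ref{thm:main}(3)]
Form $\SC^+$ by adding fresh connectives $\land,\lor,\top,\bot$ with their
unrestricted rules, keeping the old patterns. It is again a calculus. We show
that $\SC$ has the strong analytic cut property iff $\SC^+$ has the analytic
cut property. From right to left use part~(2): an $\Omega$-analytic deduction
between sequents of the old language stays in that language.

Let $\SC$ have the strong property. Let $M$ be an $\SC$-model over a finite
closed $F$, and let $F\cup\{C\}$ be closed. Then $M$ is the restriction of a
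model over $F\cup\{C\}$. To see this, let $\Omega$ be the set of distributions
of $F$ outside $M$. No $w\in M$ has an $F$-deduction from $\Omega$, so none has
any deduction. Take the union of the models over $F\cup\{C\}$ given by
Lemma~\ref{lem:complete}.

Models of $\SC^+$ extend in the same way. If $C$ has a new principal connective,
give it its correct label. This preserves witnesses, as $tC\in K(\RR)$ only if
$t\in\pol K(\RR)$. Otherwise replace, in each formula, the maximal subformulas
with a new principal connective by fresh variables, one for each such
subformula. This does not affect which old patterns match. Extend the resulting
$\SC$-model and translate back.

By repeated extension, a sequent with no subformula proof in $\SC^+$ has no
proof at all.
\end{proof}

Without lattice connectives, (i) and (ii) can differ.

\begin{example}
Take unary connectives $e$ and $\Box$, whose rules infer $t\,eA$ and $t\Box A$
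from $tA$. Only $(\Box\lR)$ is restricted, to formulas $\lL\Box B$ and
$\lR\,eB$. Consider the sequents containing some $\lL A,\lR B$ with the same
variable, where $\Box$ occurs in $A$ if it occurs in $B$. They are closed under
all rules and have cut-free proofs, so cuts can be eliminated from proofs. A cut
on $ey$ deduces $\lR\Box x,\lR y$ from $\lR x,\lR y$. The model with worlds
$\{\lL x,\lR y,\lR\Box x\}$ and $\{\lR x,\lL y,\lR\Box x\}$ shows that no
deduction within the subformulas exists.
\end{example}

Decidability depends on axiom expansion.

\begin{theorem}\label{thm:undec}
The analytic cut property is undecidable for finitely presented standard
calculi with lattice connectives and principal case reductions.
\end{theorem}
\begin{proof}
Take a two-counter machine with initial state $0$ and halting state $h$. To
$\land,\lor,\top,\bot$ add unary connectives $\sigma,\Box$, a binary $H$, and a
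ternary $c_j$ for each state $j$. Code $n$ as $\sigma^n\bot$. Call a tuple
\emph{idle} if $M\ge1$ and all $\Lambda_m$ are empty. Each new rule has idle
tuples for all its principal formulas. The further tuples and the only context
restrictions are as follows.
\begin{itemize}
\item The rules $(c_j\lR)$ have empty context. They infer
$\lR c_0(\bot,\bot,\top)$ from $\lR\top$. They infer
$\lR c_j(m',n',c_i(m,n,D))$ from $\lR c_i(m,n,D)$ when an instruction takes
$(i,m,n)$ to $(j,m',n')$.
\item $\lL H(D,A)$ is inferred from $\lL A$. If $D$ has principal connective
$c_h$, then $\lR H(D,A)$ is inferred from the two premises $\lR D$ and $\lR A$.
\item $\lR\Box A$ is inferred from $\lR A$, with context restricted to formulas
$\lL H(D,B)$.
\end{itemize}
Principal case reductions hold.

If the machine halts, some $\lR D$ with principal connective $c_h$ is provable.
A cut on $H(D,x)$ then proves $\lL x,\lR\Box x$. This sequent has no subformula
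proof: by induction, no sequent in such a proof is included in
$\{\lL x,\lR\Box x\}$ or in $\{\lR x,\lR\Box x\}$.

Suppose that the machine does not halt, and remove the non-idle tuples of
$(H\lR)$. Each new connective now has only idle tuples on one side. A formula on
that side can be erased from the endsequent of a cut-free proof, so cuts on it
are eliminable. Variables and lattice formulas occur in no restricted context,
so Gentzen's reductions apply to them. The reduced calculus thus has
cut-elimination.

In its cut-free proofs, the principal formula of a non-idle $(c_j\lR)$ inference
codes a run. So formulas $\lR c_h(\dots)$ can be erased too, and the removed
inferences are admissible. Hence the whole calculus has cut-elimination.
\end{proof}

\section{Conclusions}

Under axiom expansion and principal case reductions, cuts can be restricted to
analytic ones whenever there is no fork. For finitely presented calculi with
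lattice connectives this accounts for every case of the analytic cut property,
up to analytic equivalence, and gives a decision procedure.

\textit{Future work.} In languages without lattice connectives we decide only
the strong property, and decidability of the analytic cut property itself
remains open. Our calculi have simple rules only, which excludes the modal
rules of $\mathbf K$ and of tense logic. It would be useful to have a notion of
fork for rules that modify their contexts.

\section*{Appendix: proof of Lemma~\ref{lem:sim}}

Suppose that an $\SC$-model over a finite closed set is not an $\SC^*$-model.
Then there is $a\in w$ that is correct in no world $u\ge_Zw$, where $\RR=\RR_a$
and $Z=K^*(\RR)$. For this $a$, choose such a $w$ that is maximal for $\le_Z$.
As $a$ is pending, $\RR$ has an active switch. We fix one, and $s,P,Q$ refer to
it. By (N3), $\bar s\notin\pol Z$. We will find a set $\Theta\subseteq Z$ whose
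test lies in $\mathcal T$ and has no subformula proof. This contradicts (N3) and
Lemma~\ref{lem:stable}(c).

Call a rule $\RR'$ \emph{relevant} if one of its principal formulas is pending
in $w$ and every $\RR'$-stable formula is $\RR$-stable. So $\RR$ is relevant. A
\emph{loss} for $\RR'$ is one of the following:
\begin{enumerate}[(L1)]
\item a generic $b\in Z\setminus K(\RR')$ that is a labelled variable, or comes
with valuations
\[ v\le_{K(\RR')}v'\le_{K(\RR_{\bar b})}v'' \]
such that $b$ is correct in $v$ and $\bar b$ is correct in $v''$;
\item a generic $b\in Z\setminus K(\RR')$ with $\RR_b$ relevant;
\item the formula $P[y]$, if $\RR'\ne\RR$ and $P[y]$ is not $\RR'$-stable.
\end{enumerate}

\begin{claim}
Either $\RR$ has a loss of kind (L1), or every relevant rule has a loss.
\end{claim}
\begin{proof}
Let $\RR'$ be relevant. Let $u$ be a witness for one of its formulas pending in
$w$, taking the formula $a$ if $\RR'=\RR$.

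Suppose first that $u$ lacks a member of $w\cap Z$. This is always so when
$\RR'=\RR$. Let $b$ be the generic form of that member. Then
$b\in Z\setminus K(\RR')$. If $b$ is a labelled variable we have (L1). Otherwise
read $v'$ off $u$, and $v''$ off a witness for the inverse of the missing
formula at $u$. We obtain (L1) if the missing formula is correct in $w$, or if
$\pol K(\RR')=\emptyset$.

So let it be pending in $w$, with $\pol K(\RR')=\{t\}$. Then $b$ has label
$\bar t$. A switch of $\RR_b$ of sign $\bar t$, reversed, gives (L1) with
$v'=v''$. If there is none, the modal rule $\RR_b$ has an active switch of sign
$t$. By Lemma~\ref{lem:stable}(a), every $\RR_b$-stable formula is then
equivalent to one labelled $t$, and so is $\RR'$-stable. Thus $\RR_b$ is
relevant and we have (L2).

Now assume that $\RR$ has no loss of kind (L1). By the above,
$\pol K(\RR)\neq\emptyset$. So $\pol K(\RR)=\pol Z=\{s\}$, and $\le_Z$ is
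antisymmetric. It remains to treat $\RR'\ne\RR$ with $w\le_Zu$. Since $u\ne w$,
maximality gives $a\notin u$. Hence $a\notin Z$, and $P[y]\notin Z$ by flatness.

If $P[y]$ were $\RR$-stable, then
\[ P[y_1],\ P[y_2],\ Q[y_1\land_sy_2] \]
would be provable: take a witness of $P[y_1]$ containing $P[y_2]$, and then a
witness of $P[y_2]$. By (N1), (N2) and Theorem~\ref{thm:main}(1), it would have
a subformula proof in $\SC^*$. But it has an $\SC^*$-countermodel with three
worlds. In the first, both $P[y_c]$ are pending. In each of the others, exactly
one $y_c$ has label $s$ and nothing is pending. So $P[y]$ is not $\RR$-stable,
and therefore not $\RR'$-stable. This is (L3).
\end{proof}

Let $\mathcal R$ be $\{\RR\}$ in the first case of the claim, and the set of
relevant rules in the second. Fix a loss for each rule in $\mathcal R$, of kind
(L1) in the first case. Let $\Theta$ contain one copy of each fixed loss of kind
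(L1). For each rule in $\mathcal R$ whose generic principal formula is in $Z$,
add two copies of that formula. All copies have disjoint variables. Then
$\Theta\subseteq Z$ and $1\le|\Theta|\le3\rho$. The test $T(\Theta)$ consists of
$\Theta$, the guards, and $P[E]$, where $E$ is the $\lor_s$-disjunction of the
$x_b[\bar b]$ for $b\in\Theta$.

We build an $\SC$-model over its subformulas. In each world we specify the
labels of the variables and of the formulas underlying $\Theta\cup\{P[E]\}$. All
other labels are the correct ones.

The \emph{root} contains $\Theta$ and $P[E]$. The variables of an (L1) copy are
labelled by $v$. Those of a doubled copy are labelled by the first valuation of
an active switch of its rule, so the copy is pending. Every $x_b$ has label
$\bar s$, so $P[E]$ is pending and the guards hold.

We use two operations. To \emph{perform} a loss of kind (L1), invert its copy
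and move its variables to $v'$. For (L2), invert one of the two copies. For
(L3), invert $P[E]$. To \emph{settle} a pending formula, keep its label and make
it correct. For a doubled copy, move to the second valuation of the switch. For
an inverted (L1) copy, move to $v''$. For $P[E]$, give the label $s$ to $x_b$,
where $b$ is the member of $\Theta$ that has been inverted.

For each formula pending at the root, add the world obtained by performing the
loss of its rule on \emph{another} formula, and then settling it. This is
possible because (L2) losses have two copies and the loss of $\RR$ is not of
kind (L3). Then close the non-root worlds under settling. Each of them has
exactly one inverted formula. If this is $P[E]$, then $Q[E]$ is and remains
correct.

Every pending formula now has an intended witness, and we check that the context
of its rule is preserved. For the copies and their variables this holds by the
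definitions. The guards and their arguments have constant labels, since $x_b$
receives the label $s$ only where $\bar b$ holds. Two kinds of change remain.

Settling $P[E]$ may change a subformula $D$ of $E$ that contains $x_b$ from
$\bar s$ to $s$. Substitute $y$ for $x_b$, $1_{\bar s}$ for the other fresh
variables, and constants making $\bar b$ hold for the variables of $b$. This
turns $\bar sD$ into a formula equivalent to $\bar sy$, which is not
$\RR$-stable. So $\bar sD\notin K(\RR)$.

A loss of kind (L3) for $\RR'$ inverts $P[E]$. The same substitution, for any
$b\in\Theta$, turns $P[E]$ into a formula equivalent to $P[y]$, which is not
$\RR'$-stable. So $P[E]\notin K(\RR')$.

We have obtained an $\SC$-model whose root includes $T(\Theta)$. By
Lemma~\ref{lem:complete}, this test has no subformula proof.\hfill$\Box$

\end{document}
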